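# The maximum compactness of anisotropic stars of embedding class one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anisotropic stars obeying the Karmarkar (class one) condition are usually built from an ansatz and tested graphically. Here the whole class is treated at once. If the mean density does not increase outwards, then $2M/R<8/9$ for any anisotropy. If it decreases strictly and $p_t\ge p_r$, then $2M/R<7/9$. With non-increasing mean density and $\rho\ge p_r+2p_t$, the bound is a constant $u_T$ with $0.695<u_T<0.7$. All three bounds are optimal. We also give a closed-form solution with $2M/R>0.688$ and prove analytically that it satisfies the usual energy, causality, cracking and adiabatic index conditions. The maximum compactness of acceptable class one stars therefore lies between $0.688$ and $0.7$. Finally, every class one star has positive surface density, so there are no class one polytropes of finite radius.

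**Keywords:** general relativity, Karmarkar condition, anisotropy, compactness bounds.

## I. INTRODUCTION

How compact a static star can be depends on the stresses that support it. For a perfect fluid with non-increasing density, Buchdahl [1] found $u\equiv 2M/R<8/9$. The pressure in very dense matter may be anisotropic [2,3], and the bound then has to be reconsidered. Guven and Ó Murchadha [4] extended it to $p_t\le p_r$, but it fails in general for $p_t>p_r$. Ivanov [5] obtained $u\le0.957$ from the trace condition $\rho\ge p_r+2p_t$. Andréasson [6] showed that the sharp constant under that condition is $8/9$; see also Karageorgis and Stalker [7].

A popular way to fix the anisotropy is to require that the interior embed in five-dimensional flat space [8,9]. Maurya, Gupta, Smitha and Rahaman [10] did so for $e^\lambda=(1+ar^2)/(1+br^2)$. They checked the physical conditions graphically for four models, the most compact having $u=0.614$. Many other ansätze have been studied in the same way, for example in [11–13]. Ospino and Núñez [14] generated all static solutions from the density profile, and Ramos et al. [15] studied class one polytropes numerically.

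The closest work on bounds is that of Sharma et al. [16]. For the family of [10] and its Vaidya–Tikekar form, they showed that finite central pressure keeps $u$ below $8/9$. They left open whether this persists for other models and for $p_r>p_t$.

We prove three results that involve no ansatz. The terms *star* and *acceptable* are defined in Sec. II, and $\bar\rho=3m/(4\pi r^3)$ is the mean density.

**Theorem 1.** *Let a class one star have non-increasing $\bar\rho$. Then:*

1. *$u<8/9$, whatever the anisotropy;*
2. *$u<7/9$, if $d\bar\rho/dr<0$ for $r>0$ and $p_t\ge p_r$;*
3. *$u\le u_T$, if $\rho\ge p_r+2p_t$. The constant $u_T$ is defined in Sec. VI(b) and satisfies $0.695<u_T<0.7$.*

*None of the three constants can be lowered.*

**Theorem 2.** *The supremum $u_*$ of $2M/R$ over acceptable class one stars satisfies*
$$0.688<u_*\le u_T<0.7 .$$

**Theorem 3.** *Every class one star has $\rho(R)\ge(1-2M/R)\,\bar\rho(R)$. If $R>3M$, then also*
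$$\rho(0)<\frac{\bar\rho(R)}{1-3M/R},\qquad e^{\nu(0)}>1-\frac{3M}{R}.$$
*For each $R>3M$ all three bounds are optimal.*

Sec. II reduces the field equations to a planar system. Sec. III gives the new exact solution, and Secs. IV and V prove that it is acceptable. Sec. VI proves the general bounds. Sec. VII compares them with the models of [10], and Sec. VIII concludes.

## II. EINSTEIN'S FIELD EQUATIONS AND THE CLASS ONE CONDITION

### (a) Field equations

Take $G=c=1$ and
$$ds^2=e^\nu dt^2-e^\lambda dr^2-r^2d\Omega^2,\qquad e^{-\lambda}=1-\frac{2m}{r}.$$
With $\Delta=p_t-p_r$, the field equations are equivalent to
$$\frac{dm}{dr}=4\pi r^2\rho,\qquad 8\pi p_r=\frac{e^{-\lambda}}{r}\frac{d\nu}{dr}-\frac{2m}{r^3},\qquad \Delta=\frac r2\frac{dp_r}{dr}+\frac r4(\rho+p_r)\frac{d\nu}{dr}. \tag{1}$$

A *star* is a solution on $0\le r\le R$ with a regular centre, matched to the Schwarzschild exterior of mass $M=m(R)$. We require that $\nu$ be a $C^2$ function of $r^2$, that $\rho\ge0$ and $\rho(0)>0$, that $p_r>0$ for $r<R$, and that $p_r(R)=0$.

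A star is *acceptable* if $d\rho/dr<0$ for $r>0$, if $p_t\ge0$, and if
$$\rho\ge p_r+2p_t,\qquad 0\le v_t^2\le v_r^2\le1,\qquad \Gamma=\frac{\rho+p_r}{p_r}\,v_r^2\ge\frac43, \tag{2}$$
where $v_i^2=dp_i/d\rho$. The trace condition is called the strong energy condition in [10,17], and $v_t^2\le v_r^2$ is the no-cracking criterion [18,19]. These are the tests of [10] together with the adiabatic index test from Ivanov's list [17].

### (b) Class one condition

The Karmarkar condition integrates to $e^\nu(d\nu/dr)^2=4B^2(e^\lambda-1)$, with $B\neq0$ constant [10]. Put
$$z=r^2,\qquad V=\frac{e^\nu}{B^2},\qquad H=\frac{dV}{dz},\qquad s=e^\lambda-1 .$$
The condition then reads $s=zH^2/V$. Let a dot denote $z\,d/dz$, and define
$$w=\frac{2m}{r^3}=\frac{s}{z(1+s)}=\frac{H^2}{V(1+s)},\qquad k=1+\frac{\dot w}{w}.$$
Differentiating $zw=s/(1+s)$ and $s=zH^2/V$, and using $\dot V/V=s/H$, gives
$$\dot s=ks(1+s),\qquad 2\dot H=kH(1+s)+s-H. \tag{3}$$
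Conversely, a positive solution of (3) with continuous $k$ defines a class one metric through $V=zH^2/s$, because (3) implies $dV/dz=H$.

The last equation in (1) becomes $\Delta=\dot p_r+(\rho+p_r)s/(2H)$. Hence (1) and (3) give
$$8\pi\rho=w(1+2k),\qquad 8\pi p_r=w\,\frac{2-H}{H},\qquad 8\pi\Delta=w(1-k)\frac{H-1}{H}, \tag{4}$$
$$8\pi p_t=w\,\frac{1-k(H-1)}{H},\qquad 8\pi(\rho-p_r-2p_t)=\frac{2w}{H}\big[k(2H-1)-(2-H)\big]. \tag{5}$$
The factorization of $\Delta$ is known in other variables [10,15].

In a star, therefore, $k\ge-1/2$, $0<H<2$ for $r<R$, and $H=2$ at the surface. The mean density is non-increasing exactly when $k\le1$. If $s_R$ is the surface value of $s$, then $u=s_R/(1+s_R)$.

Where $k>0$ we use $s$ as the radial coordinate. **A prime always means $d/ds$.** Then
$$(\ln z)'=\frac1{ks(1+s)},\qquad 2sH'=H-\frac{H-s}{k(1+s)},\qquad \mu\equiv-(\ln w)'=\frac{1-k}{ks(1+s)}. \tag{6}$$

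## III. INTERIOR STRUCTURE OF AN ULTRACOMPACT STAR

### IIIa. The exact solution

The solution has two layers and one free length $\ell$. In both layers
$$e^\lambda=1+s,\qquad e^\nu=\frac{B^2r^2H^2}{s}.$$

In the **core**, $0\le s\le5/6$,
$$k=\frac{5-3s}{(1+s)(5-2s)},\qquad H=1+\frac{2s}5,\qquad r^2=\ell^2s\Big(1-\frac{3s}5\Big)^{-1/3}. \tag{7}$$

In the **envelope**, $s\ge5/6$,
$$k=\frac{5+3s}{10(1+s)},\qquad H=s+\frac{I(s)}{2f(s)},\qquad r=\frac{9r_1s}{5+3s}. \tag{8}$$
Here $r_1$ is the core radius, and
$$f(s)=\frac{\sqrt s}{2(5+3s)},\qquad I(s)=f(\tfrac56)-\int_{5/6}^sf,\qquad \int f\,ds=\frac{\sqrt s}3-\frac{\sqrt{15}}9\arctan\sqrt{\frac{3s}5}.$$

Substitution shows that both layers solve (6). In the envelope the equation for $H$ takes the form
$$H'=\frac12+\frac{(3s-5)(H-s)}{2s(5+3s)}. \tag{9}$$
At $s=5/6$ both layers give $H=4/3$ and $k=9/22$. So $V$ is $C^2$, and $\rho$, $p_r$, $p_t$ are continuous.

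### IIIb. Estimates in the envelope

We first show that, for $5/6\le s\le9/4$,
$$1+\frac{2s}5\le H\le\frac{11}{12}+\frac s2. \tag{10}$$
By (9), the difference $y=H-1-2s/5$ satisfies
$$y'=\frac{(3s-5)\,y}{2s(5+3s)}+\frac{(6s-5)(5-s)}{10s(5+3s)},\qquad y(\tfrac56)=0 .$$
The source term is non-negative, so $y\ge0$.

For the upper bound, note that $f$ increases up to $s=5/3$ and then decreases, and that $f(11/6)>f(5/6)$. On $[5/6,11/6]$ this gives
$$I\le(\tfrac{11}6-s)f(\tfrac56)\le(\tfrac{11}6-s)f(s).$$
For $s\ge11/6$ it gives $I\le I(\tfrac{11}6)-(s-\tfrac{11}6)f(s)\le(\tfrac{11}6-s)f(s)$. This proves (10).

Now insert (10) into (9).

- For $s\le5/3$ we get $\dfrac12-\dfrac{(5-3s)(11-6s)}{24s(5+3s)}\le H'\le\dfrac12$. The subtracted term decreases with $s$.
- For $s\ge5/3$ we get $\dfrac12-\dfrac{(3s-5)^2}{10s(5+3s)}\le H'\le\dfrac12+\dfrac{1/8}{400}$. The subtracted term increases with $s$.

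Hence $H'<0.501$ throughout, and
$$H'\ge0.4\ \text{ on }[\tfrac56,1],\qquad H'\ge0.447\ \text{ on }[1,\tfrac53],\qquad H'\ge0.488\ \text{ on }[\tfrac53,\tfrac94]. \tag{11}$$

## IV. PHYSICAL FEATURES OF THE STAR

### (a) Centre and matching

By (7), $s$ and $V$ are analytic functions of $r^2$ near the centre, and $V(0)=\ell^2$. The centre is regular, with $8\pi\rho=3/\ell^2$ and $p_r=p_t=\rho/3$.

The function $H$ increases in both layers. The closed form gives $I(2.21)\approx-0.02701$ and $H(2.21)\approx1.9987<2$. Then (11) gives $H(2.22)>2$. So $p_r$ first vanishes at some $s_R\in(2.21,2.22)$, and
$$0.688<\frac{2M}R<0.690. \tag{12}$$
The choice $B^2=M/(2R^3)$ completes the matching. Since $R<3M$, the star lies inside its exterior photon sphere.

### (b) Energy conditions

Both layers have $0<k\le1$ and $1\le H\le2$, so $\rho$, $p_r$, $p_t$ are non-negative. In the core, with $D=(1+s)(25-4s^2)$, Eqs. (4) and (5) give
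$$8\pi p_t=\frac{w(25+5s-4s^2)}D,\qquad 8\pi\Delta=\frac{4ws^2(3-s)}D,\qquad 8\pi(\rho-3p_r)=\frac{16ws^2(2-s)}D. \tag{13}$$
Therefore $8\pi(\rho-p_r-2p_t)=8ws^2(1-s)/D$, which is positive for $s>0$.

In the envelope the lower bound in (10) gives
$$k(2H-1)-(2-H)\ge\frac{32s^2+5s-25}{50(1+s)}>0 .$$
The trace condition thus holds everywhere, and it implies the null, weak and dominant energy conditions.

### (c) Velocity of sound

Since $w$ decreases and $H$ increases, $p_r'<0$. We show that $p_t'<0$ and $(\rho-p_r)'<0$, using
$$8\pi(\rho-p_r)=2wE,\qquad E=1+k-\frac1H .$$

*Core.* Here $\mu=\frac1{1+s}+\frac1{5-3s}$, and (13) gives
$$(\ln p_t)'=\frac{5-8s}{25+5s-4s^2}+\frac{8s}{25-4s^2}-\frac2{1+s}-\frac1{5-3s}<\frac15+\frac3{10}-\frac{12}{11}<0 .$$
Also $k'<-k/(1+s)$, $E\ge k\ge9/22$ and $H'/H^2\le2/5$. Hence
$$E'-\mu E<\frac25-\frac{2k}{1+s}\le\frac25-\frac{54}{121}<0 .$$

*Envelope.* Here
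$$k>0.3,\qquad -0.06<k'<0,\qquad \mu=\frac{5+7s}{s(1+s)(5+3s)}\ge\frac{13}{9s(1+s)} .$$
Thus $[k(H-1)]'>0.12-0.06>0$. The three positive factors $w$, $1-k(H-1)$ and $1/H$ of $p_t$ all decrease, so $p_t'<0$. Next, (10) gives
$$\mu EH^2\ge\frac{13}9\cdot\frac{1+0.4s}{1+s}\cdot\frac{0.3+0.52s}{s}>0.55,$$
because the middle expression decreases and exceeds $0.55$ at $s=9/4$. Since $H^2E'<H'<0.501$, we again have $E'-\mu E<0$.

In both layers, therefore, $\rho'<p_r'<0$ and $p_t'<0$. This means $0<v_r^2<1$ and $v_t^2>0$.

## V. STABILITY CRITERIA

### (a) Cracking

The condition $v_t^2<v_r^2$ is equivalent to $\Delta'>0$. In the core,
$$\Big(\ln\frac{ws^2}D\Big)'=\frac2{s(1+s)}-\frac1{5-3s}+\frac{8s}{25-4s^2}\ge\frac{10}{11}>\frac1{2-s}>\frac1{3-s}. \tag{14}$$
By (13), both $\Delta$ and $\rho-3p_r$ have positive derivative for $s>0$.

In the envelope,
$$s(1+s)(\ln\Delta)'=\frac{s(1+s)H'}{H(H-1)}-Q(s),\qquad Q=\frac{25+60s+43s^2}{25+50s+21s^2}.$$
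By (10), $H(H-1)\le(36s^2+60s-11)/144<\frac3{10}s(1+s)$. The last step holds because $72s^2-168s+110$ has no real root. It therefore suffices to show $10H'/3\ge Q$.

The function $Q$ increases, since the numerator of $Q'$ is $250+1100s+890s^2$. Its values are $Q(1)=4/3$, $Q(5/3)=22/15$ and $Q(9/4)<1.55$. On each of the three intervals in (11), $10H'/3$ is at least the corresponding value. Hence $\Delta'>0$.

### (b) Adiabatic index

In the core, $(\rho-3p_r)'>0$ gives $v_r^2>1/3$. Together with $\rho>3p_r$, this gives $\Gamma>4/3$ for $s>0$. At the centre $\Gamma=4/3$.

In the envelope,
$$8\pi(\rho+p_r)\ge w(1+2k),\qquad -(\ln p_r)'=\mu+\frac{2H'}{H(2-H)}\ge\mu+0.8,\qquad -8\pi\rho'\le w(1+2k)(\mu+0.12).$$
Since $\mu<6/5$, we obtain $\Gamma\ge(\mu+0.8)/(\mu+0.12)>4/3$.

### (c) Smoothing the interface

At $s=5/6$ the derivative $k'$ jumps, and with it the sound speeds. The jump can be removed. Replace $k$ on an interval of length $\delta$ around $5/6$ by a smooth function that joins the two layers smoothly. Choose its derivative to lie within $o(1)$ of the interval between the two one-sided values of $k'$. By (6), $H$, $H'$ and $w$ then change uniformly by $o(1)$ as $\delta\to0$.

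Consider the inequalities
$$p_r'<0,\quad p_t'<0,\quad(\rho-p_r)'<0,\quad\Delta'>0,\quad3(\rho+p_r)p_r'<4p_r\rho',\quad\rho>p_r+2p_t .$$
Each is affine in $k'$, with coefficients continuous in $(s,H,k,w)$. Each holds strictly on both sides of the interface and up to the surface. They therefore survive for small $\delta$, and so does (12).

This gives smooth acceptable stars with $u>0.688$, which is the lower bound in Theorem 2.

## VI. MASS–RADIUS BOUNDS AND REDSHIFT

### (a) A monotone quantity

The use of a monotone function on a phase plane follows the method of [7], although the function here is different. Put
$$\Phi=\frac{(1+H)^2}{1+s}.$$
From (3),
$$\frac{\dot\Phi}{\Phi}=\frac{(1-k)(s-H)}{1+H},\qquad\Phi(R)=9(1-u). \tag{15}$$

Assume $k\le1$. If $u\le2/3$, all the bounds in Theorem 1 hold. Otherwise $s>H$ at the surface, while $s<H$ at the centre. Let $H_*>0$ be the common value of $s$ and $H$ at the outermost radius where they agree. There $\Phi=1+H_*$, and $\Phi$ does not decrease further out. Hence
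$$u\le\frac{8-H_*}9. \tag{16}$$
This proves part 1 of Theorem 1.

In part 2 we have $k<1$, so $\Delta\ge0$ forces $H\ge1$ by (4). Moreover $\Phi$ increases strictly beyond the crossing. Hence $u<7/9$.

### (b) The trace condition

Assume also $\rho\ge p_r+2p_t$, that is, $k(2H-1)\ge2-H$. Since $k\ge-1/2$, this is impossible for $H\le1/2$. Therefore
$$1\ge k\ge\kappa(H)\equiv\frac{2-H}{2H-1}.$$
It follows that $H\ge1$, and that $k>0$ for $r<R$. So $s$ increases outwards and can serve as the coordinate. Define
$$\mathcal L[\varphi]=(1+s)(2-\varphi)(\varphi-2s\varphi')-(\varphi-s)(2\varphi-1).$$
By (6), $\mathcal L[H]\le0$ wherever $H\ge s$, with equality when $k=\kappa(H)$.

**Lemma.** *Let $\varphi,\psi\in C^1(0,b)$ take values in $[\max(1,s),2)$, with $\psi=1+O(s)$ as $s\to0$. If $\mathcal L[\varphi]\le0\le\mathcal L[\psi]$, then $\varphi\ge\psi$.*

*Proof.* The function $J(s,H)=(H-s)/\kappa(H)$ increases with $H$ on $[\max(1,s),2)$. For $G=(\varphi-\psi)/\sqrt s$ the hypotheses give
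$$G'\ge\frac{J(s,\psi)-J(s,\varphi)}{2s^{3/2}(1+s)}.$$
So $G'\ge0$ wherever $G<0$. If $G(s_0)<0$, then $G\le G(s_0)$ on $(0,s_0]$. This contradicts $\liminf_{s\to0}G\ge0$. ∎

**The trace-free solution.** With $k=\kappa(H)$, the system (3) has a saddle at $(s,H)=(0,1)$, with eigenvalues $1$ and $-3/2$. Its unstable manifold is an analytic curve
$$H=\varphi_T(s)=1+\tfrac25s+O(s^2),\qquad \mathcal L[\varphi_T]=0 .$$
Along it $\dot s=s(1+O(s))$, so $s$ is analytic in $z$ and the metric has a regular centre. It stays above $H=1$, because $\varphi_T=1$ would imply $\varphi_T'=1/(1+s)>0$.

Let $H_T$ be the first solution of $\varphi_T(s)=s$, and define
$$u_T=\frac{8-H_T}9 .$$
We show that $H_T$ exists and lies in $(1.7,1.74)$, which gives $0.695<u_T<0.7$.

With $c=1/400$, expansion gives
$$\mathcal L[1+as+cs^5]=s\big[2-5a-a^2s(1-s)+s^4C_a(s)\big],$$
$$C_a(s)=-13c-(8-6a)cs+10acs^2+7c^2s^5+9c^2s^6 .$$
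For $a>0$ the function $C_a$ is convex on $s\ge0$.

*Upper barrier.* Let $\varphi_+$ correspond to $a=0.4$. Then $C_a<-0.024$ at $s=0$ and at $s=1.74$, and hence in between. Since $(s-1)/s^3\le4/27$,
$$\mathcal L[\varphi_+]=s^5\Big[0.16\,\frac{s-1}{s^3}+C_a\Big]<0\qquad\text{on }(0,1.74].$$
Also $\varphi_+(1.74)<1.736$, so $\varphi_+$ meets the line $H=s$ before $s=1.74$.

*Lower barrier.* Let $\varphi_-$ correspond to $a=0.391$. The tangent to $C_a$ at $s=1.6$ is approximately $-0.064078+0.022118\,s$, so $C_a\ge-0.0641+0.0221\,s$ for $s\ge0$. Therefore
$$\begin{aligned}\frac{10^4}s\,\mathcal L[\varphi_-]&\ge450-1528.81\,s(1-s)-641s^4+221s^5\\&=(s-0.7)^2\big[(s-1.5)^2(221s+331.4)+144.102-75.58s\big]+14.02152-2.6175s .\end{aligned}$$
The second line is an exact identity, and it is positive on $[0,1.7]$. On that interval $\varphi_--s$ decreases, and $\varphi_-(1.7)>1.7001$. So $\varphi_->s$ on $[0,1.7]$.

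By the Lemma, $\varphi_T$ lies between the two barriers while the curves concerned remain above $H=s$. It therefore continues until it meets that line, and $1.7<H_T<1.74$.

**Proof of the bound in part 3.** Let $u>2/3$, and let $s_1$ be the first point of the star at which $H=s$. If $s_1<H_T$, the Lemma gives $s_1=H(s_1)\ge\varphi_T(s_1)>s_1$, a contradiction. Since $s$ increases outwards, $H_*\ge s_1\ge H_T$. Then (16) gives $u\le u_T$.

Acceptable stars have decreasing mean density and obey the trace condition. This completes the proof of Theorem 2.

### (c) Optimality

Schwarzschild's interior solution is of class one and attains every $u<8/9$. This settles part 1.

For the other two parts we prescribe $k>0$ and solve (6). The solution always reaches a surface. Indeed,
$$\Big(\frac H{\sqrt s}\Big)'=\frac{s-H}{2s^{3/2}(1+s)k},$$
so if $H$ stayed below $2$, then $H/\sqrt s$ would increase for $s\ge2$, which is impossible.

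*Part 2.* The Kohler–Chao solution [20] has $H=1$ and $k=(1-s)/(1+s)$. For small $\varepsilon>0$, choose a smooth $k(s)$ equal to this for $s\le1-\varepsilon$ and equal to $1-\varepsilon$ for $s\ge1$. In between require $(1-s)/(1+s)\le k$ and $0<k<1$. By (6), $H\ge1$, so $p_t\ge p_r$.

By (15), $\Phi$ does not increase for $s\le1$, and $(\ln\Phi)'\le\varepsilon/(1-\varepsilon)$ for $s\ge1$. Part 1 gives $s_R<8$. Hence
$$9(1-u)\le\frac4{2-\varepsilon}\,e^{8\varepsilon/(1-\varepsilon)}\longrightarrow2\qquad(\varepsilon\to0),$$
and $u\to7/9$.

*Part 3.* Start on the trace-free solution and take
$$k=\kappa(H)+\chi(s)\,[1-\kappa(H)].$$
Here $\chi\in[0,1]$ is smooth, vanishes exactly for $s\le H_T-2\varepsilon$, and equals $1$ for $s\ge H_T-\varepsilon$. At $H=1$ we have $k=1$ and $H'>0$, so $H\ge1$ persists. Thus $\kappa\le k\le1$, and the hypotheses of part 3 hold.

By (b), $H>s$ for $s<H_T$. So $\Phi$ does not increase in the transition layer, and it is constant beyond it. Hence $9(1-u)$ is at most the trace-free value of $\Phi$ at $s=H_T-2\varepsilon$. That value tends to $1+H_T$, so $u\to u_T$. Theorem 1 is proved.

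### (d) Surface density and central redshift

We now prove Theorem 3, with no monotonicity assumption. Since $H$ reaches $2$ from below, $\dot H\ge0$ at the surface. By (3), this means $1+2k\ge3/(1+s_R)$ there. Therefore
$$\frac{\rho(R)}{\bar\rho(R)}=\frac{1+2k}3\ge1-u .$$

Next let $R>3M$, that is, $s_R<2$. The surface value of $V$ is $V_R=4R^2/s_R$. From $dV/dz<2$ we get $V(0)>V_R(1-s_R/2)$. Hence
$$e^{\nu(0)}=(1-u)\frac{V(0)}{V_R}>1-\frac{3u}2,\qquad \frac{\rho(0)}{\bar\rho(R)}=\frac{H(0)^2V_R(1+s_R)}{4V(0)}<\frac1{1-3u/2}.$$

For optimality, fix $s_R<2$ and take $H=2-\varepsilon(1-z/R^2)$ with $V_R=4R^2/s_R$. As $\varepsilon\to0$, $V$ remains positive and $2k(1+s)\to2-s>0$. So these are stars for small $\varepsilon$, and all three inequalities tend to equalities. ∎

## VII. COMPARISON WITH EXISTING MODELS

Every acceptable class one star has $R>20M/7$, or about $4.2$ km per solar mass. Its surface redshift obeys $Z_s<\sqrt{10/3}-1<0.826$. The solution of Sec. III has $Z_s>0.79$.

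If the trace condition is dropped, decreasing density and no cracking still give $\Delta\ge0$. Part 2 of Theorem 1 then yields $u<7/9$ and $Z_s<1.122$.

For $R>3M$, Theorem 3 bounds the density contrast and the central redshift $Z_c$ by the mass and radius alone:
$$\frac{\rho(0)}{\rho(R)}<\frac1{(1-2M/R)(1-3M/R)},\qquad Z_c<\Big(1-\frac{3M}R\Big)^{-1/2}-1 .$$
The table compares these bounds with the values tabulated in [10].

| Model in [10] | $2M/R$ | $\rho(0)/\rho(R)$ | Bound | $Z_c$ | Bound |
|---|---|---|---|---|---|
| Her X-1 | 0.432 | 1.35 | 5.00 | 0.603 | 0.685 |
| RXJ 1856-37 | 0.444 | 1.26 | 5.38 | 0.630 | 0.730 |
| SAX J1808.4-3658 (SS1) | 0.598 | 2.03 | 24.2 | 1.347 | 2.12 |
| SAX J1808.4-3658 (SS2) | 0.614 | 2.31 | 32.9 | 1.497 | 2.56 |

Theorem 3 also excludes every equation of state in which $\rho$ vanishes together with $p_r$. In particular, a class one polytrope $p_r=K\rho^{1+1/n}$ cannot end at a finite radius, contrary to the numerical results reported in [15]. One can see this directly: if $\rho=p_r=0$ at $r=R$, then (1) and (4) give $dp_r/dr=\bar\rho/(2R)>0$, which is impossible at the first zero of $p_r$.

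## VIII. DISCUSSION AND CONCLUSIONS

The class one condition restricts stellar structure far more than the energy conditions alone.

(i) Buchdahl's bound holds for every class one star with non-increasing mean density, for either sign of the anisotropy. Within this class, that answers the questions raised in [16].

(ii) The sharp constant falls to $7/9$ for strictly decreasing mean density with $p_t\ge p_r$. It falls to $u_T<0.7$ under the trace condition.

(iii) The solution (7)–(8) passes every test in (2) and has $R<3M$. No acceptable class one star, from any ansatz, exceeds its compactness by as much as $2\%$.

(iv) Class one stars always have positive surface density, and they are nearly homogeneous when $M/R$ is small and the density decreases outwards.

Two questions remain open. We have enclosed $u_*$ between $0.688$ and $0.7$, but have not found its exact value. Also, the cracking and adiabatic index conditions are the customary static criteria. They do not prove dynamical stability, which would require a constitutive law for the perturbed matter.
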